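\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Exponent of a Permutation Pattern Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $\pi$-wave is an increasing sequence whose consecutive differences are ordered like the permutation $\pi$. We show that, for every $\pi$, the largest subset of $\{1,\ldots,n\}$ with no $\pi$-wave has size $(\log n)^{e(\pi)+o(1)}$, where $e(\pi)$ is an integer read off from $\pi$ by a greedy rule. The corresponding $r$-color Ramsey number, whose growth was asked for by Landman and Robertson, is $r(\log r)^{e(\pi)+o(1)}$. Our upper and lower bounds differ by at most a factor of inverse Ackermann type, and we prove that such factors really occur. In particular, for $\pi = 2547163$ the extremal function is not of the order of any power of $\log n$, which answers a question of Cong in the negative.
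\end{abstract}

\section{Introduction}

Van der Waerden's Theorem guarantees a monochromatic arithmetic progression in any coloring of a long enough interval, and the length required is notoriously difficult to estimate. One way to get sharper information is to ask less of the differences between consecutive terms. Brown, Erd\H{o}s, and Freedman \cite{BEF90} asked only that these differences be monotone, and called the resulting sequences waves. Alon and Spencer \cite{AS89} found the order of the two-color Ramsey number for long waves. Bollob\'as, Erd\H{o}s, and Jin \cite{BEJ95} fixed the length instead, and showed that $\Theta(r (\log r)^{k-1})$ consecutive integers are necessary and sufficient to force $k$ strictly monotone differences in one of $r$ colors.

Landman and Robertson \cite{LR23} proposed prescribing an arbitrary order. The {\it gaps} of a sequence $x_0 < x_1 < \cdots < x_k$ are the numbers $d_i = x_i - x_{i-1}$. For $\pi \in \mathfrak{S}_k$, the sequence is a {\it $\pi$-wave} if $d_i < d_j$ whenever $\pi(i) < \pi(j)$. Write $P(\pi,r)$ for the least $N$ such that every $r$-coloring of $[N] = \{1,\ldots,N\}$ has a monochromatic $\pi$-wave, and $g(\pi,n)$ for the size of the largest subset of $[n]$ containing no $\pi$-wave.

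Cong \cite{C23} proved that deleting the entry $1$ from $\pi$ decreases $g(\pi,n)$ by a factor of at most $O(\log n)$, and that the entries $1$ and $2$ may be deleted together at the same price if they are not adjacent. This gave him the order of both functions for permutations without peaks and for layered permutations. He pointed out that the argument breaks down for three entries. Very recently, Qiu, Mao, and Mao \cite{QMM26} treated the eight patterns of length five for which these recursions are not sharp, and so completed the classification for $k \leq 5$. In all of these cases $g(\pi,n)$ has the order of an integer power of $\log n$. Two general problems were left open.

\begin{enumerate}
\item (Landman and Robertson \cite{LR23}; Cong \cite{C23} for the density version.) For an arbitrary fixed $\pi$, how fast do $P(\pi,r)$ and $g(\pi,n)$ grow?
\item (Cong \cite{C23}; see also \cite{QMM26}.) Does every $\pi$ have an exponent $e$ for which $g(\pi,n) = \Theta((\log n)^e)$?
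\end{enumerate}

Here we solve the first problem up to a factor of inverse Ackermann type, and show that the answer to the second is no. Our main result (Theorem \ref{main}) identifies the power of the logarithm for every pattern. To find it, delete the longest possible run of values $1, \ldots, j$, no two of which are adjacent, and repeat until one entry is left. The exponent is the number of steps taken. Its average over $\mathfrak{S}_k$ is $O(\sqrt{k})$, whereas deleting two entries at a time can never give less than $(k-1)/2$. What allows us to delete many entries at once is a theorem of Alon, Kaplan, Nivasch, Sharir, and Smorodinsky \cite{AKNSS08} on stabbing interval chains. The inverse Ackermann function enters through that theorem, and a construction based on Davenport--Schinzel sequences (Theorem \ref{ackermann}) shows that it cannot be removed.

Section \ref{eliminationsection} defines the exponent and derives the upper bound from a recursive inequality. The matching power of the logarithm is constructed in Section \ref{avoidsection}, and Problem 2 is settled in Section \ref{alternationsection}. Section \ref{coloringsection} carries all of these bounds over to $P(\pi,r)$. The recursive inequality itself is proved in Section \ref{proofsection}.

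\section{Elimination} \label{eliminationsection}

Permutations are written in one-line notation, and a sequence of distinct numbers is identified with the permutation having the same relative order. Logarithms are to base $2$, and implied constants may depend on $\pi$. We write $\alpha$ for the inverse Ackermann function. It is nondecreasing and unbounded, it satisfies $\alpha(2^n) \leq \alpha(n) + O(1)$, and $2^{\alpha(n)^C} = (\log n)^{o(1)}$ for each fixed $C$.

Let $\pi \in \mathfrak{S}_k$ with $k \geq 2$. A {\it round} consists of choosing some $j \geq 1$ such that no two of the values $1, \ldots, j$ are adjacent in $\pi$, and deleting these values. Necessarily $j < k$. The {\it width} of the round is $j-1$ if $j \geq 2$ and the values $j$ and $j+1$ are adjacent in $\pi$, and it is $j$ otherwise. An {\it elimination} of $\pi$ is a sequence of rounds which leaves a single entry. Define $e(\pi)$ to be the least number of rounds in an elimination. Define $w(\pi)$ to be the least $w \geq 1$ such that some elimination with $e(\pi)$ rounds has all of its widths at most $w$. For example,
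$$
2547163 \ \rightarrow \ 576 \ \rightarrow \ 7
$$
is an elimination whose rounds have widths $3$ and $1$.

There is a dual description of $e(\pi)$. Call a pair of values $a < b$ a {\it link} if every entry lying between them in $\pi$ is smaller than $a$. A {\it ladder} of length $e$ is a sequence of links $(a_1,b_1), \ldots, (a_e,b_e)$ with $b_i \leq a_{i+1}$ for each $i < e$.

\begin{lemma} \label{ladder} The greatest length of a ladder in $\pi$ is $e(\pi)$. Furthermore, the elimination which always takes $j$ as large as possible has $e(\pi)$ rounds.
\end{lemma}
\begin{proof} The values of a link $(a,b)$ cannot be deleted in the same round. Indeed, the neighbor of $a$ in the direction of $b$ at that time is either $b$ or smaller than $a$, so it would be deleted too. Hence the values $a_1, a_2, \ldots$ of a ladder are deleted in different rounds, and no ladder is longer than $e(\pi)$.

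Now consider a round of the greedy elimination, and let $b$ be the smallest value which survives it. By maximality, just before the round $b$ is adjacent to some value $a$ which the round deletes. Everything deleted earlier is smaller than $a$, so $(a,b)$ is a link of $\pi$. These links, one for each round, form a ladder. Both claims follow.
\end{proof}

To run an induction along an elimination, we need a more flexible quantity than $g(\pi,n)$. The {\it scale} of a pair of distinct reals $x,y$ is $\floor{\log |x-y|}$, and the scales of a set are the scales of its pairs. For $K \geq 2$, a wave is {\it $K$-separated} if, of any two of its gaps, the larger is at least $K$ times the smaller. Let $G_K(\pi,L)$ be the greatest size of a set of reals which has at most $L$ scales and contains no $K$-separated $\pi$-wave. The three pairs in a triple never all have the same scale, so $G_K(\pi,L)$ is finite by Ramsey's Theorem. It is equal to $1$ when $\pi$ has length $1$.

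A {\it $D$-chain} in $[L]$ is a sequence of $D$ nonempty intervals of $[L]$, each beginning immediately after the previous one ends. A tuple $p_1 < \cdots < p_w$ {\it stabs} the chain if its entries lie in $w$ different intervals of the chain. The following inequality gives the cost of one round. Its proof is postponed to Section \ref{proofsection}.

\begin{theorem}[One Round] \label{round} Let $\pi'$ be obtained from $\pi$ by a round of width $w$, and let $K \geq 2$. There are constants $C$ and $K' \geq 2$, depending only on $\pi$ and $K$, with the following property. If $L, D, Z \geq 1$ and some family of at most $Z$ $w$-tuples stabs every $D$-chain in $[L]$, then
$$
G_K(\pi,L) \leq C \, D Z \cdot G_K(\pi,CD) \cdot G_{K'}(\pi',L).
$$
\end{theorem}

For $w=1$ we may take $D=1$ and $Z = L$, using all singletons. For $w=2$ we may take $D=2$ and $Z=L$, using the pairs $(p,p+1)$. For larger $w$ we use the upper bounds of \cite{AKNSS08}, which are also restated in \cite[Section 4.2]{BMN11}. Taken at level $\alpha(L)$ of the inverse Ackermann hierarchy, they give the following.

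\begin{theorem}[Alon, Kaplan, Nivasch, Sharir, and Smorodinsky] \label{stab} Fix $w \geq 3$, and let $t = \floor{w/2}-1$. For large $L$, there is a $D \leq \alpha(L)^{O(\alpha(L)^t)}$ such that all $D$-chains in $[L]$ can be stabbed by $O(L)$ $w$-tuples. The implied constants depend only on $w$.
\end{theorem}

We can now state the main result.

\begin{theorem}[Wave Exponent] \label{main} Let $\pi$ be any permutation, and let $e = e(\pi)$. If $w(\pi) \leq 2$, then $g(\pi,n) = \Theta((\log n)^e)$. Otherwise, with $t = \floor{w(\pi)/2}-1$,
$$
\Omega((\log n)^e) \leq g(\pi,n) \leq (\log n)^e \, \alpha(n)^{O(\alpha(n)^t)}.
$$
In every case, $g(\pi,n) = (\log n)^{e + o(1)}$.
\end{theorem}
\begin{proof} The lower bound is Proposition \ref{lower} below. For the upper bound, let $\pi \in \mathfrak{S}_k$. Deleting only the smallest entry is always a round of width $1$. Apply Theorem \ref{round} to $k-1$ such rounds, with $D=1$ and $Z=L$. The factors $G_K(\pi,CD)$ are then constants, so $G_K(\pi,L) = O(L^{k-1})$ for every fixed $\pi$ and $K$. Using this to estimate $G_K(\pi,CD)$ in general, we may rewrite Theorem \ref{round} as
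\begin{equation} \label{recursion}
G_K(\pi,L) = O(D^k Z) \cdot G_{K'}(\pi',L).
\end{equation}

Now apply (\ref{recursion}) along an elimination with $e$ rounds, all of width at most $w(\pi)$. A round of width $1$ or $2$ contributes a factor $O(L)$. By Theorem \ref{stab}, any other round contributes at most $L \, \alpha(L)^{O(\alpha(L)^t)}$. Finally, a subset of $[n]$ has at most $L = \ceil{\log n}$ scales, so $g(\pi,n) \leq G_2(\pi,L)$.
\end{proof}

The classification in \cite{QMM26} is contained in the first case of the theorem. Indeed, when $k \leq 5$, a round of width more than $2$ requires that $k=5$, that $1,2,3$ occupy the odd positions, and that $3$ not be adjacent to $4$. Such a pattern has $e(\pi) = 2$, and it may instead be eliminated by deleting $1,2$ and then $3,4$. For long patterns, on the other hand, large rounds are typical.

\begin{prop} The average of $e(\pi)$ over $\pi \in \mathfrak{S}_k$ is at most $6\sqrt{k}$.
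\end{prop}
\begin{proof} Write $m(a) = k-a+1$. The pair $(a,b)$ is a link exactly when $a$ and $b$ are adjacent among the $m(a)$ values which are at least $a$, and this has probability $2/m(a)$. The expected number of links with $b - a \leq \sqrt{m(a)}$ is therefore at most $\sum_{m \leq k} 2/\sqrt{m} \leq 4\sqrt{k}$. Any other link satisfies $\sqrt{m(a)} - \sqrt{m(b)} > 1/2$, so a ladder contains at most $2\sqrt{k}$ of them. Now apply Lemma \ref{ladder}.
\end{proof}

\section{Avoiding Waves} \label{avoidsection}

Following Cong \cite{C23}, call an increasing sequence a {\it weak $\pi$-wave} if its gaps satisfy $d_i \leq d_j$ whenever $\pi(i) < \pi(j)$. Let $g^*(\pi,n)$ be the size of the largest subset of $\{0,\ldots,n-1\}$ with no weak $\pi$-wave. Clearly $g(\pi,n) \geq g^*(\pi,n)$. We bound $g^*$ from below, since this is what will be needed for colorings. Like the product colorings of \cite{C23}, our sets are defined by their digits in a large base.

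Fix positive integers $M$ and $d$, and let $Q = 8M$. Let $H$ be a set of integers of the form
$$
x = x_1 + x_2 Q + \cdots + x_d Q^{d-1}, \qquad x_i \in \{0, \ldots, M\}.
$$
For $x < y$ in $H$, the {\it level} of the gap $y-x$ is the largest $i$ with $x_i \neq y_i$. If the level is $i$, then
\begin{equation} \label{digits}
\left| (y - x) - (y_i - x_i) Q^{i-1} \right| < Q^{i-1}/4,
\end{equation}
while every gap of lower level is shorter than $Q^{i-1}/4$. Thus, of two gaps, the one of higher level is strictly longer. At equal levels, the one with the larger value of $y_i - x_i$ is strictly longer.

Call a set of numbers {\it expanding} if $v - u < v' - u'$ whenever $u < v \leq u' < v'$ belong to it, and {\it contracting} if its reflection is expanding. A set of positive numbers, each at least twice its predecessor, is expanding. Say that $H$ is expanding (contracting) {\it at level $i$} if, whenever the digits $x_{i+1}, \ldots, x_d$ are fixed, the values taken by $x_i$ form an expanding (contracting) set.

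Given a weak $\pi$-wave in $H$, write $\ell(a)$ for the level of the gap in position $\pi^{-1}(a)$. By the remarks above, $\ell$ is a nondecreasing function from $[k]$ to $[d]$.

\begin{lemma} \label{levels} Let $(a,b)$ be a link of $\pi$. Suppose that $b$ lies to the left of $a$ and $H$ is expanding at level $i$, or that $b$ lies to the right of $a$ and $H$ is contracting at level $i$. Then no weak $\pi$-wave in $H$ has $\ell(a) = \ell(b) = i$.
\end{lemma}
\begin{proof} By symmetry, we consider only the first case. Suppose that $\ell(a) = \ell(b) = i$. The entries between $b$ and $a$ are smaller than $a$, so their gaps have level at most $i$. Hence the endpoints of the gaps for $b$ and $a$ agree in all digits above the $i$th, and their $i$th digits, from left to right, satisfy $u < v \leq u' < v'$. Then $v - u < v' - u'$. By (\ref{digits}), the gap for $b$ is strictly shorter than the gap for $a$, which contradicts $a < b$.
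\end{proof}

\begin{prop} \label{lower} For every $\pi$, we have $g^*(\pi,n) = \Omega((\log n)^{e(\pi)})$.
\end{prop}
\begin{proof} We may assume that $e = e(\pi) \geq 1$. By Lemma \ref{ladder}, there is a ladder $(a_1,b_1), \ldots, (a_e,b_e)$. Take $d = e$ and $M = 2^N$. Let the digit $x_i$ range over $\{2, 4, \ldots, 2^N\}$ if $b_i$ lies to the left of $a_i$, and over $\{M-2, M-4, \ldots, M-2^N\}$ otherwise. The resulting set $H$ has $N^e$ elements, all smaller than $2^{e(N+3)}$.

Suppose that $H$ contains a weak $\pi$-wave. Certainly $\ell(a_1) \geq 1$. If $\ell(a_i) \geq i$, then Lemma \ref{levels} and the monotonicity of $\ell$ give $\ell(b_i) \geq i+1$, and so $\ell(a_{i+1}) \geq i+1$ when $i<e$. By induction, $\ell(b_e) \geq e+1$, which is impossible. It remains to take $N = \floor{(\log n)/e} - 3$.
\end{proof}

\section{Alternations} \label{alternationsection}

The sets just constructed have $e(\pi)$ digits. We now show that, for suitable patterns, one more digit can be added, provided that the range of the lowest digit depends on the value of the highest.

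Fix $e \geq 2$ and let $k = 2^{e+1}-1$. Say that a position $p \in [k]$ has {\it height} $h$ if $p$ is an odd multiple of $2^{h-1}$. Define $\pi_e \in \mathfrak{S}_k$ as follows. The values $1, \ldots, 2^e$ go in the positions of height $1$, with the even values in the left half and the odd values in the right half. The value $2^e$ goes in position $3$, and apart from this the values in each half increase from left to right. The remaining values are then placed in increasing order, first in the positions of height $2$ from left to right, then in those of height $3$, and so on. Thus $\pi_2 = 2547163$.

The greedy elimination of $\pi_e$ removes one height in each round, so $e(\pi_e) = e$. The values $2^e$ and $2^e+1$ are in positions $3$ and $2$, so the first round has width $2^e-1$. The later rounds have width at most $2^{e-1}$. Hence $w(\pi_e) \leq 2^e-1$.

\begin{theorem} \label{ackermann} We have
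$$
\Omega\big(\alpha(n) (\log n)^2\big) \leq g(2547163,n) \leq \alpha(n)^{O(1)} (\log n)^2.
$$
For each $e \geq 3$, with $t = 2^{e-1}-2$, we have
$$
2^{\Omega(\alpha(n)^t)} (\log n)^e \leq g(\pi_e,n) \leq 2^{O(\alpha(n)^t \log \alpha(n))} (\log n)^e.
$$
The same bounds hold for $g^*$. In particular, for no $e \geq 2$ is there a real number $c$ with $g(\pi_e,n) = \Theta((\log n)^c)$.
\end{theorem}

An {\it alternation} in a sequence is a subsequence $a\,b\,a\,b \cdots$ with $a \neq b$. A {\it Davenport--Schinzel sequence of order $s$} is a sequence with no two equal adjacent terms and no alternation of length $s+2$. Let $\lambda_s(N)$ be the greatest length of such a sequence on at most $N$ symbols. Let $\psi_s(N)$ be the greatest length when the sequence must also be a concatenation of at most $2N$ {\it blocks}, each consisting of distinct symbols. We have $\lambda_1(N) = N$, and Hart and Sharir \cite{HS86} proved that $\lambda_3(N) = \Theta(N \alpha(N))$. For $t \geq 1$, the lower bound of Agarwal, Sharir, and Shor \cite{ASS89} and the upper bound of Nivasch \cite{N10} give
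$$
\lambda_{2t+2}(N) = N \cdot 2^{\alpha(N)^t/t! + O(\alpha(N)^{t-1})}.
$$
Furthermore, if $f$ is nondecreasing and $\lambda_{s-2}(N) \leq N f(N)$ for all $N$, then $\lambda_s(N) \leq f(N)(\psi_s(N) + 2N)$; see \cite{ASS89} or \cite[Lemma 2.2]{N10}. It follows that
\begin{equation} \label{psi}
\psi_3(N) = \Omega(N\alpha(N)), \qquad \psi_{2t+2}(N) \geq N \cdot 2^{\Omega(\alpha(N)^t)} \quad (t \geq 2).
\end{equation}

The next lemma turns such a sequence into sets of integers. A {\it difference} of a set $X$ is a positive element of $X - X$. Giving each term of the sequence a scale of its own would use up everything that (\ref{psi}) gains, so several terms have to share each scale.

\begin{lemma} \label{sets} Fix $s \geq 3$, and let $N$ be large. There are expanding sets of positive integers $X_1, \ldots, X_N$, with all elements at most $2^{O(N)}$, such that
\begin{enumerate}
\item $\sum_a |X_a| = \Omega(\psi_s(N))$;
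\item if $a < b$, there is no sequence $d_1 \leq d_2 \leq \cdots \leq d_{s+1}$ in which $d_1, d_3, \ldots$ are differences of $X_b$ and $d_2, d_4, \ldots$ are differences of $X_a$.
\end{enumerate}
The implied constants depend only on $s$.
\end{lemma}
\begin{proof} Take a sequence attaining $\psi_s(N)$, and put $\varphi = \psi_s(N)/N$ and $y = \ceil{\log \varphi}$. Then $\varphi \rightarrow \infty$, because $\psi_s \geq \psi_3$. Also $\varphi \leq 2N$, so $y \leq N$. Subdivide the blocks so that each has at most $\ceil{\varphi}$ terms and there are at most $3N$ blocks in all. Then collect them into $T \leq 4N/y$ {\it groups}, each made up of at most $y$ consecutive blocks. A group has at most $q = y\ceil{\varphi}$ terms.

Two symbols which had $s+2$ blocks in common would form an alternation of length $s+2$. Therefore, within one group, at most $\binom{y}{s+2}$ symbols occur more than $s+1$ times, and they account for at most $y^{s+3}$ terms. Keep only the first occurrence of each symbol in each group. The resulting sequence $S$ has length at least
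$$
\frac{\varphi N - T y^{s+3}}{s+1} \geq \frac{(\varphi - 4y^{s+2})N}{s+1} = \Omega(\varphi N).
$$
Name the symbols $1, 2, \ldots$ in the order of their first appearance in $S$. If $a < b$, then $S$ has no alternation $b\,a\,b\,a \cdots$ of length $s+1$, since the first occurrence of $a$ would extend it.

Let $R = 4q$. Assign the number $iR^{\tau}$ to the $i$th term of $S$ in the $\tau$th group, and let $X_a$ be the set of numbers assigned to occurrences of $a$. Property 1 is immediate. Since $\log R = O(y)$, all of these numbers are at most $R^{T+1} = 2^{O(N)}$.

If $iR^{\tau} \in X_a$, then any smaller element of $X_a$ comes from an earlier group, and so is at most $qR^{\tau-1} = R^{\tau}/4$. Hence $X_a$ is expanding. Moreover, every difference of $X_a$ lies in the interval
$$
\big[ (i - 1/4) R^{\tau},\ i R^{\tau} \big]
$$
belonging to some occurrence of $a$. The intervals belonging to the terms of $S$ are pairwise disjoint, and they appear on the line in the same order as the terms do in $S$. A sequence violating Property 2 would therefore give an alternation $b\,a\,b\,a \cdots$ of length $s+1$ in $S$.
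\end{proof}

\begin{proof}[Proof of Theorem \ref{ackermann}] The upper bounds follow from Theorem \ref{main}, since $w(\pi_e) \leq 2^e-1$ and $g^* \leq g$.

For the lower bounds, let $s = 3$ if $e = 2$, and let $s = 2^e - 2 = 2t+2$ if $e \geq 3$. In both cases $s + 1 \leq 2^e$. Take the sets $X_a$ of Lemma \ref{sets}, and choose $M = 2^{O(N)}$ exceeding $2^N$ and all of their elements. In the notation of Section \ref{avoidsection}, with $d = e+1$, let $H$ consist of the numbers whose digits satisfy
$$
x_{e+1} = 2^a, \qquad x_2, \ldots, x_e \in \{2, 4, \ldots, 2^N\}, \qquad x_1 \in X_a
$$
for some $a \in [N]$. Then $H$ is expanding at every level, its elements are at most $2^{O(N)}$, and $|H| = \Omega(N^{e-1} \psi_s(N))$. We may choose $N = \Theta(\log n)$ so that $H \subset \{0, \ldots, n-1\}$, and then $\alpha(N) = \alpha(n) - O(1)$. By (\ref{psi}), it is enough to show that $H$ contains no weak $\pi_e$-wave.

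Suppose that it contains one. We claim that the gap in each position of height $h$ has level exactly $h$. Let $m_h$ and $M_h$ be the least and greatest values in positions of height $h$. If $p$ has height $h+1 \geq 2$, call $p + 2^{h-1}$ the {\it right child} of $p$. It has height $h$, and every position between the two has height less than $h$. The values at $p$ and at its right child therefore form a link with the larger value on the left. By Lemma \ref{levels}, the gap at $p$ has strictly greater level than the gap at its right child.

Taking $p$ to be the position of $m_{h+1}$, we find that $\ell(m_{h+1}) > \ell(m_h)$ for $1 \leq h \leq e$. Thus $\ell(m_h) \geq h$ for all $h$. On the other hand, for $1 \leq h \leq e$ the position of $M_h$ is a right child: it is position $3$ if $h = 1$, and the last position of height $h$ otherwise. So $\ell(M_h) < \ell(M_{h+1})$. Since $\ell(M_{e+1}) \leq e+1$, this gives $\ell(M_h) \leq h$ for all $h$, and the claim follows.

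In particular, only the middle gap has level $e+1$. The points to its left all have the same top digit $2^a$, and the points to its right all have the same top digit $2^b$, where $a < b$. The gaps for the values $1, \ldots, 2^e$ have level $1$. Those for odd values lie in the right half, and so are differences of $X_b$. Those for even values lie in the left half, and so are differences of $X_a$. Listed in order of value, these gaps are nondecreasing, which contradicts Property 2 of Lemma \ref{sets}.
\end{proof}

\section{Colorings} \label{coloringsection}

An upper bound on $g$ gives an upper bound on $P$ by the pigeonhole principle, as noted in \cite{C23}. In the other direction, a set with no weak wave can be perturbed so that its translates tile the integers.

\begin{lemma} \label{tile} For $r \geq 4$, we have $P(\pi,r) > (r/2) \, g^*(\pi, \floor{r/4})$.
\end{lemma}
\begin{proof} Let $n = \floor{r/4}$ and $m = g^*(\pi,n)$, and let $H = \{h_0 < \cdots < h_{m-1}\}$ be a subset of $\{0, \ldots, n-1\}$ with no weak $\pi$-wave. Define
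$$
H' = \{2m h_i + i : 0 \leq i < m\} \subset [0, 2mn).
$$
Each difference of $H'$ is within $m-1$ of $2m$ times the corresponding difference of $H$. Strict inequalities between differences of $H$ therefore persist in $H'$. A $\pi$-wave in $H'$ would thus come from a weak $\pi$-wave in $H$, so there is none.

Since $H'$ contains exactly one member of each residue class modulo $m$, its translates by multiples of $m$ partition $\mathbb{Z}$. At most $2n + r/2 \leq r$ of them meet the interval $[1, mr/2]$. Use these translates as color classes.
\end{proof}

\begin{theorem} \label{coloring} All of the bounds in Theorems \ref{main} and \ref{ackermann} remain true when $g(\pi,n)$ is replaced by $P(\pi,n)/n$. In particular,
$$
P(\pi,r) = r (\log r)^{e(\pi)+o(1)}
$$
for every $\pi$, and $P(2547163,r) = r (\log r)^2 \, \alpha(r)^{\Theta(1)}$.
\end{theorem}
\begin{proof} The lower bounds were proved for $g^*$, so they carry over by Lemma \ref{tile}. For the upper bounds, let $N = P(\pi,r) - 1$. Then $[N]$ is a union of $r$ sets without $\pi$-waves, so $N \leq r \, g(\pi,N)$. As $g(\pi,N) = O(\sqrt{N})$, we have $N = O(r^2)$. Hence $\log N = O(\log r)$ and $\alpha(N) \leq \alpha(r) + O(1)$, and the result follows from $N \leq r \, g(\pi,N)$.
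\end{proof}

\section{The Proof of Theorem \ref{round}} \label{proofsection}

As in Cong's recursions \cite{C23}, we find a $\pi'$-wave and then insert short gaps into it. We also use the decomposition of a wave-free set at its largest gaps, which is due in this setting to Qiu, Mao, and Mao \cite{QMM26}; the first lemma below is their observation, adapted to separated waves. The new step is to classify the pieces of this decomposition by stabbing their largest scales.

Throughout this section, $\pi \in \mathfrak{S}_k$, and $A$ is a set of reals with at most $L$ scales and no $K$-separated $\pi$-wave. Let
$$
\eta = \frac{1}{2k(2K)^k}.
$$

\begin{lemma} \label{heavy} Every $B \subset A$ with $|B| \geq 2$ has two consecutive elements at distance at least $\eta \diam B$.
\end{lemma}
\begin{proof} Suppose that consecutive elements are always less than $\gamma = \eta \diam B$ apart. Start at $\min B$ and, for $i = 1, \ldots, k$, move to the first element of $B$ which is at least $(2K)^{\pi(i)} \gamma$ further to the right. The $i$th step has length between $(2K)^{\pi(i)}\gamma$ and $2(2K)^{\pi(i)}\gamma$. These upper bounds sum to at most $\diam B$, so all $k$ steps can be made. The points visited form a $K$-separated $\pi$-wave, a contradiction.
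\end{proof}

Split $A$ into two parts at a largest gap between consecutive elements, then split each part in the same way, and continue until only singletons are left. Call all of the sets which arise, including $A$, {\it clusters}. Any two clusters are either nested or lie in disjoint intervals.

\begin{lemma} \label{clusters}
\mbox{}
\begin{enumerate}
\item If $B$ and $B'$ are disjoint clusters, then $\dist(B,B') \geq \eta \diam B$.
\item If $B' \subsetneq B$ are clusters, then $\diam B' \leq (1-\eta) \diam B$.
\item For each $m \geq 2$, at least $|A|/m - 1$ clusters have $m$ or more elements.
\end{enumerate}
\end{lemma}
\begin{proof} A gap of $A$ which borders $B$ was a largest gap of some cluster containing $B$, so it is at least as long as every gap inside $B$. Together with Lemma \ref{heavy}, this gives the first claim. The second holds because $B'$ lies on one side of a largest gap of $B$. For the third, we may assume that $|A| \geq m$. The maximal clusters with fewer than $m$ elements partition $A$, so there are at least $|A|/m$ of them. They are the leaves of a full binary tree whose internal vertices are the clusters with at least $m$ elements.
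\end{proof}

\begin{proof}[Proof of Theorem \ref{round}] Let the round delete the values $1, \ldots, j$. Recall that $w \geq 1$, and that either $w = j$, or $w = j-1$ and the values $j$ and $j+1$ are adjacent. Call a scale $s$ of a cluster $B$ {\it small} if
\begin{equation} \label{small}
K \cdot 2^{s+1} \leq \eta \diam B.
\end{equation}
Every scale $s$ of $B$ satisfies $2^s \leq \diam B$, so at most $c_1 = \ceil{\log(2K/\eta)}+1$ of them fail to be small. Put
$$
\kappa = \ceil{\log K} + 1, \qquad u = c_1 + \kappa(D+1), \qquad m = G_K(\pi,u) + 1.
$$
Call a cluster {\it big} if it has at least $m$ elements. By the definition of $G_K$, a big cluster has more than $u$ scales.

We first give each big cluster $B$ a type. Among the $u$ largest scales of $B$, at least $\kappa(D+1)$ are small. From these choose $s_0 < s_1 < \cdots < s_D$, all congruent modulo $\kappa$. Let $\Sigma$ be the set of all scales of $A$ in this residue class, and identify $\Sigma$, in increasing order, with an initial segment of $[L]$. The sets
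$$
\Sigma \cap (s_0,s_1], \quad \Sigma \cap (s_1,s_2], \quad \ldots, \quad \Sigma \cap (s_{D-1},s_D]
$$
form a $D$-chain. Choose a tuple of the given family which stabs it, and let $p_1 < \cdots < p_w$ be the corresponding elements of $\Sigma$. We call $(p_1, \ldots, p_w)$ the {\it type} of $B$. There are at most $\kappa Z$ types.

Next we choose pairs $Y_1(B), \ldots, Y_j(B)$ of elements of $B$. For $i \leq w$, if $p_i \in (s_l, s_{l+1}]$, let $Y_i(B)$ be a pair of scale $s_l$. If $w = j-1$, let $Y_j(B)$ be a pair of scale $s_D$. For $i \leq w$, the scale of $Y_i(B)$ is less than $p_i$ and congruent to it modulo $\kappa$, so it is at most $p_i - \kappa$. For $i<j$, the scale of $Y_{i+1}(B)$ is at least $p_i$, because the entries of the type lie in different intervals of the chain. Therefore
\begin{equation} \label{windows}
\diam Y_i(B) \leq 2^{p_i}/K \quad (i \leq w), \qquad \diam Y_{i+1}(B) \geq 2^{p_i} \quad (i < j).
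\end{equation}
Since $s_D$ is small and $p_w \leq s_D$, inequality (\ref{small}) also gives
\begin{equation} \label{margin}
\eta \diam B \geq 2^{p_w} \qquad \mbox{and} \qquad \eta \diam B \geq K \diam Y_j(B).
\end{equation}

Clusters of one type cannot be deeply nested. Suppose that $B_1 \supsetneq \cdots \supsetneq B_l$ all have type $(p_1, \ldots, p_w)$. Each of the numbers $\floor{\log \diam B_i}$ is a scale of $B_1$, and is at least $p_w$ by (\ref{margin}). But $p_w$ exceeds one of the $u$ largest scales of $B_1$, so these numbers take at most $u$ values. By Lemma \ref{clusters}(2), each value is taken at most $c_2 = \ceil{1/\eta}$ times. Thus $l \leq c_2 u$. It follows that the clusters of any one type can be divided, according to their depth of nesting, into $c_2 u$ families of pairwise disjoint clusters.

Let $K' = K(1 + 2/\eta)^2$. We claim that each of these families has at most $G_{K'}(\pi',L)$ members. If some family has more, choose one point from each of its members. These points have at most $L$ scales, so they contain a $K'$-separated $\pi'$-wave $z_0 < \cdots < z_{k-j}$. The points of this wave correspond to the $k-j+1$ slots before, between, and after the entries of $\pi'$. Each of the deleted values $1, \ldots, j$ occupies one of these slots in $\pi$. No two of them occupy the same slot, since no two are adjacent. For $i \leq j$, let $B^{(i)}$ be the cluster of the family containing the point which corresponds to the slot of $i$, and replace that point by the two points of $Y_i(B^{(i)})$. This produces an increasing sequence of $k+1$ elements of $A$. Write $\delta(a)$ for its gap in position $\pi^{-1}(a)$. We check that $\delta(a+1) \geq K \delta(a)$ for every $a < k$.

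If $a < j$, this follows from (\ref{windows}), as $B^{(a)}$ and $B^{(a+1)}$ have the same type.

If $a > j$, both gaps come from gaps of the $\pi'$-wave by moving endpoints within their clusters. By Lemma \ref{clusters}(1), all distances between points of two disjoint clusters $B$ and $B'$ lie between $\dist(B,B')$ and $(1+2/\eta)\dist(B,B')$. Each of the two gaps has therefore changed by a factor of at most $1 + 2/\eta$, and their ratio is still at least $K$.

Finally, let $a = j$. The gap $\delta(j+1)$ joins two clusters of the family. If $w = j$, then Lemma \ref{clusters}(1), (\ref{margin}), and (\ref{windows}) give $\delta(j+1) \geq 2^{p_j} \geq K \delta(j)$. If $w = j-1$, then $j$ and $j+1$ are adjacent in $\pi$, so one of the two clusters is $B^{(j)}$. In this case Lemma \ref{clusters}(1) and (\ref{margin}) give
$$
\delta(j+1) \geq \eta \diam B^{(j)} \geq K \diam Y_j(B^{(j)}) = K \delta(j).
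$$

We have found a $K$-separated $\pi$-wave in $A$, and this contradiction proves the claim. Counting big clusters and using Lemma \ref{clusters}(3), we obtain
$$
\frac{|A|}{m} - 1 \leq \kappa Z \cdot c_2 u \cdot G_{K'}(\pi',L).
$$
The numbers $\kappa$, $c_1$, and $c_2$ depend only on $\pi$ and $K$. Since $u \leq (c_1 + 2\kappa)D$ and $m \leq 2 G_K(\pi,u)$, the theorem follows.
\end{proof}

\section{Concluding Remarks}

What remains of Problem 1 is to determine the ratio $g(\pi,n)/(\log n)^{e(\pi)}$. We have shown that it always lies between a positive constant and $2^{\alpha(n)^{O(1)}}$, and that no single power of $\alpha(n)$ in the exponent serves for all patterns. We do not know exactly which patterns have a bounded ratio. All patterns of length at most five do, and one of length seven does not, but we have not decided the question for all patterns of length six. Nor do we know whether the ratio for $2547163$ is $\Theta(\alpha(n))$. The loss in our upper bound for this pattern comes from the factor $D \cdot G_K(\pi,CD)$ in Theorem \ref{round}, and reducing it would seem to require making use of clusters which have many points but few scales.

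\end{document}
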